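\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Discharge of a black hole for arbitrary photon mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loss of charge by a Schwarzschild black hole of radius $r_g$ is studied without expansion in the
photon mass $m$. It is proved that for every $m>0$ there is exactly one non-oscillating spherical
decay mode. Its rate grows strictly with $m$, from $m^2r_g$ for light photons to $Cm^{4/3}r_g^{1/3}$,
with $0.72<C<0.75$, for heavy ones. An effective charge is constructed which relaxes exactly at this
rate for any motion of the sources. The mean delay of the electric field of a moving charged shell is
found in closed form. It diverges as $m\to0$.
\end{abstract}

\maketitle

\section{Introduction \label{s-intro}}

In Maxwell theory a black hole (BH) keeps the Coulomb field of any charge that it has captured. A
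nonzero photon mass $m$ forbids such a static field~\cite{bek}. The effect is seen most simply for a
thin shell of charge $Q$ held at radius $R$ around a Schwarzschild BH with gravitational radius $r_g$.
At distances $R<r\ll1/m$ its static field is~\cite{vilenkin,ll,dmt}
\begin{equation}
E_0=\frac{Q}{r^2}\left(1-\frac{r_g}{R}\right).
\label{E-static}
\end{equation}
This expression does not contain $m$, and it vanishes when the shell is lowered to the horizon.

There is no agreement on the time $\tau$ which the field needs to disappear. Refs.~\cite{cpw,pawl}
give $\tau\sim1/m$, and ref.~\cite{erofeev} gives $\tau\sim r_g$. Dolgov and Gudkova~\cite{dg}
concluded that for $m\to0$ the field is removed with the speed of light, in a time independent of $m$.
The work closest to the present one is that of Mirbabayi and Gruzinov~\cite{mg}. They defined the
discharge mode, a solution which decays as $e^{-\gamma t}$ without oscillations. They studied it
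numerically, and by a quasi-stationary argument found $\gamma\approx m^2r_g$ for $mr_g\ll1$. The
oscillating part of the field, namely quasinormal ringing, quasibound states and power-law tails, is
treated in refs.~\cite{konoplya,kzm,rd,gunara}.

The analytic calculations of the discharge use $mr_g$ as a small parameter, although for supermassive
BHs the experimental bound on $m$ allows $mr_g>1$. To our knowledge it has not been established
whether the discharge mode exists for all $m$, whether it is unique, or how its rate behaves at large
mass. We answer these questions and obtain three results, each valid for every $m>0$.

The main result is that there is exactly one discharge mode, and that its rate satisfies
\begin{equation}
(mr_g)^2=\gamma r_g+b\,(\gamma r_g)^{3/2},
\label{main}
\end{equation}
where $b$ is an analytic and strictly increasing function of $\gamma r_g$, with
\begin{equation}
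b(0^+)=1,\qquad b(1/2)=\sqrt2,\qquad b(1)=\sqrt6-1,\qquad 1.54<b(\infty)<1.62 .
\label{b-values}
\end{equation}
Hence $\gamma$ grows strictly with $m$. It equals the surface gravity $1/(2r_g)$ at $mr_g=1$, and
\begin{equation}
\gamma=m^2r_g\left[1-mr_g+o(mr_g)\right]\quad(mr_g\to0),\qquad
\gamma=\left[C+o(1)\right]m^{4/3}r_g^{1/3}\quad(mr_g\to\infty),
\label{limits}
\end{equation}
with $C=b(\infty)^{-2/3}$, so that $0.72<C<0.75$.

Second, $\gamma$ governs the response to an arbitrary motion of charges. We construct an effective
charge $Q_{\rm eff}$, linear in the field, which obeys exactly
\begin{equation}
\frac{dQ_{\rm eff}}{dv}=-\gamma\left(Q_{\rm eff}-Q_{\rm st}\right).
\label{law}
\end{equation}
Here $v$ is the advanced time, and $Q_{\rm st}$ is the value which $Q_{\rm eff}$ would have if the
charges were kept at their present positions.

Third, for the moving shell considered in refs.~\cite{erofeev,dg} we calculate the mean delay $\tau$
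of the field seen by an outside observer, eq.~(\ref{tau}). It depends neither on the law of motion nor
on the position of the observer. For light photons $\tau\approx1/(m^2r_g)$, which confirms the
estimate of ref.~\cite{mg} and excludes the other ones.

Throughout the paper the metric is fixed, and the mass is introduced by the Proca term. In
Sec.~\ref{s-eq} the field equations are reduced to one scalar equation, and in Sec.~\ref{s-shell} the
delay is calculated. In Sec.~\ref{s-mode} the search for the discharge mode is transformed into a
Sturm--Liouville problem, which is analyzed in Sec.~\ref{s-rate}. Eq.~(\ref{law}) is derived in
Sec.~\ref{s-law}. Some consequences are discussed in the Conclusion.

\section{Proca field outside a black hole \label{s-eq}}

We use units in which $r_g=1$. The metric and the field equation are
\begin{equation}
ds^2=h\,dt^2-\frac{dr^2}{h}-r^2d\Omega^2,\qquad h=1-\frac1r,\qquad
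D_\mu F^{\mu\nu}+m^2A^\nu=4\pi J^\nu ,
\label{proca}
\end{equation}
where the current is conserved and has bounded spatial extent. We take it spherically symmetric. Since
eq.~(\ref{proca}) can be averaged over rotations, the results also describe the electric flux through
the spheres $r={\rm const}$ for a current without symmetry.

Let $E=\partial_tA_r-\partial_rA_t$ be the radial field, and introduce
\begin{equation}
Q_{\rm out}(t,r)=4\pi\int_r^\infty J^t\,r'^2dr',\qquad u=r^2E+Q_{\rm out}.
\label{u}
\end{equation}
Thus $Q_{\rm out}$ is the charge of matter outside the radius $r$. In Maxwell theory $u$ would be a
constant, equal to the total charge. Current conservation gives $\partial_tQ_{\rm out}=4\pi r^2J^r$,
so the $t$ and $r$ components of eq.~(\ref{proca}) become
\begin{equation}
A_t=-\frac{h\,\partial_ru}{m^2r^2},\qquad A_r=-\frac{\partial_tu}{m^2r^2h}.
\end{equation}
Inserting them into the definition of $E$, we find
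\begin{equation}
\frac{\partial_t^2u}{hr^2}-\partial_r\!\left(\frac{h}{r^2}\,\partial_ru\right)+\frac{m^2}{r^2}\,u
=\frac{m^2}{r^2}\,Q_{\rm out}.
\label{eq-t}
\end{equation}
Near the horizon we use $v=t+r_*$, with $r_*=r+\ln(r-1)$. In the coordinates $(v,r)$ the equation reads
\begin{equation}
\frac2r\,\partial_r\!\left(\frac{\partial_vu}{r}\right)
+\partial_r\!\left(\frac{h}{r^2}\,\partial_ru\right)-\frac{m^2}{r^2}\,u=-\frac{m^2}{r^2}\,Q_{\rm out},
\label{eq-v}
\end{equation}
and $A=-(mr)^{-2}\left[(\partial_vu+h\,\partial_ru)\,dv-\partial_ru\,dr\right]$. So for a smooth
current the field is smooth on the future horizon if and only if $u(v,r)$ is smooth at $r=1$.

\section{Delay of the field of a moving shell \label{s-shell}}

Let a thin shell rest at the radius $R_{in}$ for $t<0$ and then move along $R(t)$, with
$R(t)\to R_{fin}\ne R_{in}$ as $t\to\infty$. The case $R_{fin}=1$ describes its capture. Now
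$Q_{\rm out}=Q\,\theta(R(t)-r)$. The observer sits at a radius $r$ larger than all values of $R(t)$,
where $u=r^2E$.

A static potential in vacuum obeys $(r^2a')'=m^2r^2a/h$. Its solutions are expressed through the
Kummer and Tricomi functions, see e.g.\ ref.~\cite{erofeev}:
\begin{align}
a_1(r)&=h\,e^{-m(r-1)}\,{}_1F_1\big(1+m/2,\,2,\,2m(r-1)\big),\nonumber\\
a_2(r)&=2m\,\Gamma(1+m/2)\,h\,e^{-m(r-1)}\,U\big(1+m/2,\,2,\,2m(r-1)\big).
\label{a12}
\end{align}
They are positive for $r>1$, and $a_1(1)=0$, $a_1'(1)=1$, $a_2(1)=1$, $a_2(\infty)=0$. The functions
$g=r^2a_1'$ and $f=-r^2a_2'$ are also positive. They satisfy
\begin{equation}
\frac{h}{r^2}\,g'=m^2a_1,\qquad \frac{h}{r^2}\,f'=-m^2a_2,\qquad \frac{h}{r^2}\,(fg'-gf')=m^2,
\end{equation}
where the constant Wronskian is evaluated at $r\to1$. Hence $g$ and $f$ are the static solutions of
the homogeneous eq.~(\ref{eq-t}) which are regular at the horizon and at infinity, respectively. The
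static Green function for $r'<r$ is $G_0=f(r)g(r')/m^2$, and the field of a shell at rest is
\begin{equation}
E_0(r;R)=\frac{Q}{r^2}\int_1^Rm^2G_0(r,r')\,\frac{dr'}{r'^2}=Q\,a_1(R)\,\frac{f(r)}{r^2}.
\label{E0}
\end{equation}

We subtract the initial static solution from eq.~(\ref{eq-t}) and make the Laplace transformation in
time with parameter $s>0$. For $r'<r$ the retarded Green function is $G_s=f_s(r)g_s(r')/W_s$, where
$W_s=h\,(f_sg_s'-g_sf_s')/r^2$. The homogeneous solution $f_s$ decays at infinity. It can be chosen
analytic in $s^2$ for $|s|<m$, with $f_0=f$. The solution $g_s$ is $e^{sr_*}$ times a function
analytic near $r=1$, $s=0$, with $g_0=g$. Using eq.~(\ref{E0}) we obtain
\begin{equation}
\int_0^\infty dt\,e^{-st}\left[E(t,r)-E_0(r;R(t))\right]
=\frac{Q}{r^2}\int_0^\infty dt\,e^{-st}\int_{R_{in}}^{R(t)}m^2\,(G_s-G_0)\,\frac{dr'}{r'^2}.
\label{laplace}
\end{equation}

The transformed equation contains only $s^2$. Therefore $\dot g=\partial_sg_s|_{s=0}$ is a static
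solution. The factor $e^{sr_*}$ implies $h\dot g'/r^2\to1$ at the horizon, so $\dot g=-f/m^2+cg$ with
some constant $c$. Then $\partial_sW_s|_{s=0}=cm^2$, the constant $c$ cancels in $G_s$, and
\begin{equation}
\lim_{s\to0}\,\frac{m^2(G_s-G_0)}{s}=-\frac{f(r)f(r')}{m^2}.
\end{equation}
This limit can be integrated over $r'$ down to the horizon, because $|e^{sr_*}-1|\le s|r_*|$ for
$r_*<0$, and $r_*$ is integrable there. The remaining average $s\int_0^\infty dt\,e^{-st}$ replaces
$R(t)$ by $R_{fin}$ as $s\to0$. Since $f/r^2=-a_2'$, we arrive at
\begin{equation}
\lim_{s\to0^+}\int_0^\infty dt\,e^{-st}\left[E(t,r)-E_0(r;R(t))\right]
=\tau\left[E_0(r;R_{in})-E_0(r;R_{fin})\right],
\label{sum-rule}
\end{equation}
where, with $r_g$ restored,
\begin{equation}
\tau=\frac{1}{m^2r_g}\;\frac{a_2(R_{fin})-a_2(R_{in})}{a_1(R_{in})-a_1(R_{fin})}>0 .
\label{tau}
\end{equation}
The factor $e^{-st}$ serves to define the integral over the oscillating tail. A field which simply
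repeated $E_0(r;R(t))$ with a lag $\tau$ would give the same integral, so $\tau$ is the mean delay.

For $m\to0$ at fixed radii we have $a_1\to1-1/r$ and $a_2\to1/r$. Eq.~(\ref{E0}) then reduces to
eq.~(\ref{E-static}), and $m^2r_g\tau\to1$. The integral (\ref{sum-rule}) thus diverges in the
massless limit, and $E-E_0$ cannot be the mass-independent pulse obtained in ref.~\cite{dg}. In that
paper the equation is solved at $r\gg R$, where the solution contains an undetermined outgoing wave.
The wave is fixed by the condition at the horizon, and this condition produces the factor $1/m^2$.

\section{Discharge mode and its Laplace transform \label{s-mode}}

For $Q_{\rm out}=0$ and $u=e^{-\gamma v}q(r)$, eq.~(\ref{eq-v}) becomes
\begin{equation}
L_\gamma q\equiv\left(\frac{h}{r^2}\,q'\right)'-\frac{m^2}{r^2}\,q-\frac{2\gamma}{r}\left(\frac qr\right)'
=\frac{r(r-1)q''+(3-2r-2\gamma r^2)q'+(2\gamma r-m^2r^2)q}{r^4}=0 .
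\label{mode}
\end{equation}
By a discharge mode we mean a nonzero solution with real $\gamma$ which is smooth at $r=1$ and tends to
zero at infinity. We may take $q$ real. Smoothness is the form of the ingoing condition that remains
meaningful for any damping, cf.\ ref.~\cite{warnick}. At large $r$ the solutions of eq.~(\ref{mode})
behave, up to powers of $r$, as $e^{-\lambda r}$ and $e^{(\lambda+2\gamma)r}$, where
$\lambda=\sqrt{\gamma^2+m^2}-\gamma$. A mode must be of the first type. Multiplying eq.~(\ref{mode})
by $q$ and integrating, we get
\begin{equation}
\gamma\,q(1)^2=\int_1^\infty\left(hq'^2+m^2q^2\right)\frac{dr}{r^2},
\end{equation}
so every mode has $\gamma>0$ and $q(1)\ne0$.

The exponents of eq.~(\ref{mode}) at the horizon are $0$ and $2\gamma$. For $\gamma\ge1/2$ the
condition of smoothness is therefore not a self-adjoint boundary condition of the usual kind. We remove
this difficulty by an integral transformation of the type introduced by Whiting~\cite{whiting}.

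Consider the distribution $d_\gamma=(r-1)_+^{-2\gamma}/\Gamma(1-2\gamma)$. It is an entire function of
$\gamma$, is supported in $r\ge1$, and equals $\delta^{(n-1)}(r-1)$ when $2\gamma$ is a positive
integer $n$~\cite{gs}. For every smooth $\varphi$,
\begin{equation}
L_{-\gamma}\left(d_\gamma e^{-2\gamma r}\varphi\right)=d_\gamma e^{-2\gamma r}L_\gamma\varphi .
\end{equation}
For $\gamma<-1$ this is the elementary identity $L_{-\gamma}e^{-2\gamma r_*}=e^{-2\gamma r_*}L_\gamma$,
and for other $\gamma$ it follows by analytic continuation. Thus a mode $q$ gives a solution
\begin{equation}
w=d_\gamma\,e^{-2\gamma r}q(r),\qquad L_{-\gamma}w=0,
\label{w}
\end{equation}
which is nonzero because $q(1)\ne0$. Since $L_{-\gamma}$ is the transpose of $L_\gamma$, $w$ is a dual
resonant state, as studied for de Sitter space in ref.~\cite{hx}. We write
$\langle w,\varphi\rangle=\int w\varphi\,dr$ and define
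\begin{equation}
y(p)=\langle w,e^{-pr}\rangle .
\label{y}
\end{equation}
This function is not identically zero. It is analytic for $p>-\lambda-2\gamma$ and is bounded at large
$p$ by $e^{-p}$ times a power of $p$. The substitution $\partial_r\to p$, $r\to-\partial_p$ in
$r^4L_{-\gamma}w=0$ gives
\begin{equation}
Py''+(3P'+p^2)\,y'+(4+5p)\,y=0,\qquad P=p^2+2\gamma p-m^2=(p-\lambda)(p+\lambda+2\gamma).
\label{y-eq}
\end{equation}
At $p=\lambda$ its exponents are $0$ and $-2-\nu$, where $\nu=\lambda^2/P'(\lambda)>0$. At infinity
its solutions behave as $e^{-p}p^{2\gamma-1}$ and $p^{-5}$. We call a nonzero solution
\emph{admissible} if it is analytic at $p=\lambda$ and decays exponentially. We have shown that every
mode yields an admissible solution.

Conversely, let $y$ be admissible for some $\gamma>0$. Put $Y=P^2e^Sy$, where $S'=p^2/P$. This function
solves the transposed equation $(PY)''-[(3P'+p^2)Y]'+(4+5p)Y=0$. It vanishes as $(p-\lambda)^{2+\nu}$
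at $p=\lambda$ and grows as $p^3$ at infinity. Hence
\begin{equation}
q(r)=r^4\int_\lambda^\infty Y(p)\,e^{-pr}dp
\label{inverse}
\end{equation}
is nonzero, analytic for all $r>0$, and decays at infinity. In terms of $Z=q/r^4$, eq.~(\ref{mode}) is
\begin{equation}
r(r-1)Z''+(6r-5-2\gamma r^2)Z'+(4-6\gamma r-m^2r^2)Z=0 .
\end{equation}
The substitution $\partial_r\to-p$, $r\to\partial_p$ turns it into the equation for $Y$, and the
integrations by parts leave no boundary terms. So (\ref{inverse}) is a mode.

A discharge mode with given $\gamma$ and $m$ therefore exists if and only if eq.~(\ref{y-eq}) has an
admissible solution.

\section{Discharge rate as a function of the photon mass \label{s-rate}}

We replace $\gamma$, $m$ and $p$ by $\eta=\gamma^{-1/2}$, $b=(m^2-\gamma)/\gamma^{3/2}$ and
$\xi=\eta p$. At this stage $\eta>0$ and $b>-\eta$ are independent parameters. In this section a prime
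means $d/d\xi$. Eq.~(\ref{y-eq}) takes the form
\begin{equation}
\Pi y''+(3\Pi'+\xi^2)\,y'+(4\eta+5\xi)\,y=0,\qquad \Pi=\eta(\xi^2-1)+2\xi-b .
\label{xi-eq}
\end{equation}
The positive root of $\Pi$ is $\xi_0=\eta\lambda$. We have $S'=\xi^2/\Pi$, and $e^S$ vanishes at
$\xi_0$ as $|\xi-\xi_0|^\nu$.

Let $y$ be an admissible solution, normalized to be positive at large $\xi$. We first show that it has
no nodes. Define $y_0=y$, $y_j(\xi)=\int_\xi^\infty y_{j-1}\,d\xi'$ and $\Phi=\xi y_1+y_2$, so that
$\Phi'=-\xi y$. Eq.~(\ref{xi-eq}) can be integrated four times:
\begin{align}
\Pi y'+(2\Pi'+\xi^2)\,y&=3\Phi, \label{I1}\\
\Pi y-(\Pi'+\xi^2)\,y_1+(\xi-2\eta)\,y_2+4y_3&=0, \label{I2}\\
\Pi y_1-\xi^2y_2-(\xi+2\eta)\,y_3+3y_4&=0, \label{I3}\\
\Pi y_2+(\Pi'-\xi^2)\,y_3-3\xi y_4&=0. \label{I4}
\end{align}
Indeed, the derivative of each line is the preceding equation up to a sign, and all terms vanish at
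infinity. This chain is analogous to the Teukolsky--Starobinsky identities~\cite{tp}. Adding $\xi$
times eq.~(\ref{I3}) to eq.~(\ref{I4}), and multiplying eq.~(\ref{I2}) by $\xi$, we obtain
\begin{align}
\Pi\Phi&=\xi^3y_2+2(\xi^2-1)\,y_3, \label{A}\\
H\equiv(\Pi'+\xi^2)\,\Phi-\xi\Pi y&=2(\xi^2+1)\,y_2+4\xi y_3. \label{B}
\end{align}

Eq.~(\ref{I4}) says that $(e^Sy_3/\Pi)'=-3\xi e^Sy_4/\Pi^2$, while $y_4'=-y_3$. Both $e^Sy_3/\Pi$ and
$y_4$ are positive at large $\xi$, and as long as they are positive they grow toward smaller $\xi$.
Hence $y_3,y_4>0$ for $\xi>\xi_0$, and $y_4(\xi_0)>0$. Eq.~(\ref{I4}) at $\xi_0$ shows that
$y_3(\xi_0)\ne0$, so $y_3(\xi_0)>0$ too.

Next, eq.~(\ref{A}) can be written as
\begin{equation}
\left(\frac{e^Sy_2}{\xi}\right)'=\frac{2(1-\xi^2)\,e^Sy_3}{\xi^2\,\Pi}.
\end{equation}
The function $e^Sy_2/\xi$ vanishes at $\xi_0$, increases for $\xi<1$, decreases for $\xi>1$, and is
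positive at large $\xi$. This is possible only if $\xi_0<1$ and $y_2>0$ for all $\xi>\xi_0$. By
eq.~(\ref{A}), also $y_2(\xi_0)>0$.

Now eq.~(\ref{B}) gives $H>0$ for $\xi\ge\xi_0$. Therefore $\Phi>0$ at every point where $\Pi y=0$. By
eq.~(\ref{I1}), $y(\xi_0)>0$, and $y'>0$ at any zero of $y$. The first zero would require $y'\le0$, so
there are none.

Finally, write eq.~(\ref{xi-eq}) as $(\Pi^3e^Sy')'=-(4\eta+5\xi)\,\Pi^2e^Sy$, with $e^S>0$ on both
sides of $\xi_0$. The quantity $\Pi^3e^Sy'$ vanishes at $\xi_0$ and decreases wherever $y>0$.
Integrating from $\xi_0$ in both directions, we conclude that
\begin{equation}
y>0,\qquad y'<0\qquad\mbox{for all }\xi\ge0 .
\label{positive}
\end{equation}
In particular all $y_j$ are positive, and so is the mode (\ref{inverse}). At $\xi=1$ eq.~(\ref{A})
reads $(2-b)(y_1+y_2)=y_2$. Hence
\begin{equation}
b=1+\frac{y_1(1)}{\Phi(1)},\qquad 1<b<2 .
\label{b-bound}
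\end{equation}

Let us now vary the parameters. For any solution of eq.~(\ref{xi-eq}) we define $\Phi$ by
eq.~(\ref{I1}) and put $X=\Pi y$. Then
\begin{equation}
X'=3\Phi-(\Pi'+\xi^2)X/\Pi,\qquad \Phi'=-\xi X/\Pi .
\label{system}
\end{equation}
Let $y_L$ be the solution analytic at $\xi_0$, and $y_R$ the exponentially decaying one. The former is
given by a Frobenius series whose denominators $n(n+2+\nu)$ do not vanish. The latter is given by the
Volterra series at infinity, which converges locally uniformly in the parameters~\cite{olver}. Thus
both depend analytically on $\eta$ and $b$, and the parameter derivatives of $y_R$ decay as $e^{-p}$
times a power. Admissible solutions correspond to the zeros of
\begin{equation}
\Delta(\eta,b)=\Pi e^S\left(\Phi_RX_L-X_R\Phi_L\right),
\end{equation}
which does not depend on $\xi$.

At a zero of $\Delta$ choose constant factors so that $y_L=y_R=y>0$. For a variation of $y_L$ or $y_R$
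at fixed $\xi$ put $K=\Pi e^S(\Phi\,\delta X-X\,\delta\Phi)$. The system (\ref{system}) gives
\begin{equation}
K'=e^Sy\left(H\,\delta\Pi-\Pi\Phi\,\delta\Pi'\right),\qquad
\delta\Pi=(\xi^2-1)\,\delta\eta-\delta b,\qquad \delta\Pi'=2\xi\,\delta\eta .
\end{equation}
By eqs.~(\ref{A}) and (\ref{B}), the coefficient of $\delta\eta$ in the brackets is
$(\xi^2-1)H-2\xi\Pi\Phi=-2y_2$. Moreover $K_L(\xi_0)=0$, $K_R(\infty)=0$ and $\delta\Delta=K_L-K_R$.
Therefore
\begin{equation}
\delta\Delta=-\int_{\xi_0}^\infty e^Sy\left(H\,\delta b+2y_2\,\delta\eta\right)d\xi .
\end{equation}
In particular $\partial\Delta/\partial b\ne0$. Near each of its points the set $\Delta=0$ is the graph
of an analytic function with
\begin{equation}
\frac{db}{d\eta}=-\frac{2\int e^Sy\,y_2\,d\xi}{\int e^Sy\,H\,d\xi}<0 .
\label{slope}
\end{equation}

By eq.~(\ref{b-bound}) all zeros of $\Delta$ lie in $1<b<2$. Compactness and the implicit function
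theorem then imply that the number of zeros at a given $\eta$ is finite and locally constant. So it is
the same for all $\eta>0$, and we may count it at $\gamma=1/2$. At $r=1$ eq.~(\ref{mode}) gives
\begin{equation}
(1-2\gamma)\,q'(1)+(2\gamma-m^2)\,q(1)=0,
\end{equation}
which for $\gamma=1/2$ forces $m=1$. For these values $y=e^{-p}$ does solve eq.~(\ref{y-eq}). The
number of zeros is therefore one.

Thus $b$ is a single-valued analytic function of $\gamma>0$, and by eq.~(\ref{slope}) it increases
strictly with $\gamma$. The function $m^2=\gamma+b\gamma^{3/2}$ has a positive derivative and maps
$(0,\infty)$ onto itself. So every $m>0$ has exactly one discharge rate. The profile $q$ is unique up
to a factor, being the decaying solution of eq.~(\ref{mode}).

Two more points of the curve are verified by substitution into eq.~(\ref{y-eq}):
\begin{align}
\gamma=1:&\quad y=e^{-p}(p+m^2), && m^4=6,\nonumber\\
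\gamma=\tfrac32:&\quad y=e^{-p}\left[p^2+(3+m^2)p+\tfrac12(m^4+4m^2-9)\right], &&
m^6+5m^4-15m^2-99=0 .
\end{align}
For $\gamma=1/2,\,1,\,3/2$ we get $b=1.414,\,1.449,\,1.468$. At these points both solutions of
eq.~(\ref{mode}) are smooth at the horizon, a phenomenon known as pole skipping~\cite{bdv}.

It remains to find the limits of $b$. By eq.~(\ref{positive}), $-y'd\xi$ is a positive measure on
$(\xi_0,\infty)$. Its $j$-th moment about $\xi_0$ is $j!\,y_j(\xi_0)$. The Cauchy--Schwarz inequality
gives
\begin{equation}
j\,y_j^2\le(j+1)\,y_{j-1}\,y_{j+1}\qquad\mbox{at }\xi=\xi_0,\qquad j=1,2,3 .
\label{CS}
\end{equation}

Consider light photons, $\eta\to\infty$. The ratio $\Phi/y_1$ is the mean value of $\xi'$ on
$(\xi,\infty)$ with weight $y$, so it increases with $\xi$. Hence $b-1\le y_1(\xi_0)/\Phi(\xi_0)$. At
$\xi_0$ we have $y\le3\Phi/(2\Pi')$ by eq.~(\ref{I1}), and $y_2\le\Phi$. Eq.~(\ref{CS}) with $j=1$
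then yields $y_1^2\le3\Phi^2/\Pi'$. Since $\Pi(1/2)<0$, we have $\xi_0>1/2$ and $\Pi'(\xi_0)>2+\eta$.
Therefore
\begin{equation}
0<b-1<\sqrt{\frac{3}{2+\eta}}\to0 .
\end{equation}

For heavy photons, $\eta\to0$, the bounded monotonic function $b$ has a limit $b(\infty)$. Then
$\xi_0\to b(\infty)/2$ and $\Pi'(\xi_0)\to2$. Put $z=b(\infty)^2/4\le1$. Eqs.~(\ref{I2}), (\ref{I4})
and (\ref{A}) at $\xi_0$ fix the limiting ratios
\begin{equation}
y_1:y_2:y_3:y_4=\frac{2\sqrt z\,(1+z)}{2+z}\;:\;2(1-z)\;:\;z^{3/2}\;:\;\frac{z(2-z)}{3}.
\end{equation}
The inequalities (\ref{CS}) with $j=2$ and $j=3$ become
\begin{equation}
z^3-3z^2-12z+8\le0,\qquad z^2+24z-16\le0 .
\end{equation}
They imply $0.595<z<0.65$, and so $1.54<b(\infty)<1.62$.

This proves eqs.~(\ref{main}) and (\ref{b-values}), from which eq.~(\ref{limits}) follows by
inversion. For $mr_g\ge1$ we have $\sqrt2\le b<1.62$, which determines $\gamma$ to within $10\%$.

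\section{Relaxation of the effective charge \label{s-law}}

We now allow any smooth distribution of charge, which is static in the remote past and then moves in
an arbitrary way. A shell is understood to have a small finite thickness. On each cone
$v={\rm const}$ the field is still static at large $r$, so it can be paired with the distribution $w$
of eq.~(\ref{w}). We choose the sign of $w$ so that $y>0$. By eqs.~(\ref{y}) and (\ref{positive}),
\begin{equation}
\langle w,r^{-2}\rangle=\int_0^\infty p\,y\,dp>0,\qquad
\langle w,r^{-3}\rangle=\frac12\int_0^\infty p^2y\,dp>0 .
\end{equation}
Hence for every $m$ we can define
\begin{equation}
Q_{\rm eff}(v)=-\frac{\langle w,\,r^{-1}\partial_r(u/r)\rangle}{\langle w,r^{-3}\rangle},\qquad
Q_{\rm st}(v)=\frac{\langle w,\,r^{-2}Q_{\rm out}\rangle}{\langle w,r^{-2}\rangle}.
\label{Qeff}
\end{equation}
Only the field on and outside the horizon enters these expressions. For the Coulomb field, $u=Q$, the
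definition gives $Q_{\rm eff}=Q$.

Since $L_{-\gamma}w=0$, we have $\langle w,L_\gamma u\rangle=0$, that is
$\langle w,L_0u\rangle=2\gamma\langle w,r^{-1}\partial_r(u/r)\rangle$. Pairing eq.~(\ref{eq-v}) with
$w$, we thus find
\begin{equation}
2\langle w,r^{-3}\rangle\left(\frac{dQ_{\rm eff}}{dv}+\gamma Q_{\rm eff}\right)
=m^2\langle w,r^{-2}Q_{\rm out}\rangle .
\end{equation}
The identity $\langle w,L_\gamma1\rangle=0$ gives
$m^2\langle w,r^{-2}\rangle=2\gamma\langle w,r^{-3}\rangle$, and eq.~(\ref{law}) follows. For charges
at rest it shows that $Q_{\rm eff}=Q_{\rm st}$ in the static solution. If the motion starts at $v=0$,
then
\begin{equation}
Q_{\rm eff}(v)=Q_{\rm st}(0)\,e^{-\gamma v}+\gamma\int_0^ve^{-\gamma(v-v')}\,Q_{\rm st}(v')\,dv' .
\label{solution}
\end{equation}
After the last charge has crossed the horizon, $Q_{\rm st}=0$ and $Q_{\rm eff}$ is a pure exponential.

The effective charge is proportional to the amplitude of the discharge mode. To see this, we must check
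that the mode itself has $Q_{\rm eff}\ne0$. Insert eq.~(\ref{inverse}) into eq.~(\ref{Qeff}), use
eq.~(\ref{y}) and integrate by parts. Up to a positive factor the result is
\begin{equation}
\int_{\xi_0}^\infty Y\,(3y'+\xi y'')\,d\xi=\int_{\xi_0}^\infty\Pi e^S\,(2\Pi y-3\xi\Phi)\,y'\,d\xi,
\label{norm}
\end{equation}
where $Y=\Pi^2e^Sy$ and $Y'=3\Pi e^S\Phi$. The function $N=\xi^2(\xi\Phi-\Pi y)$ is positive at $\xi_0$
and vanishes at infinity. By eq.~(\ref{system}), $N'=2\xi(\eta+b-\xi)\,y$, so $N$ first increases and
then decreases. Hence $\Pi y<\xi\Phi$, and since $y'<0$ the integral (\ref{norm}) is positive. We may
therefore normalize $q$ to unit effective charge. Every solution then splits as
\begin{equation}
u(v,r)=Q_{\rm eff}(v)\,q(r)+u_\perp(v,r),
\end{equation}
where $u_\perp$ has zero effective charge at all times. By eq.~(\ref{law}), every free mode with a
different frequency belongs to $u_\perp$.

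For $m<1$ we have $\gamma<1/2$, and $w$ is an ordinary positive function. If all charges are positive,
then $Q_{\rm st}\ge0$ and eq.~(\ref{solution}) gives $Q_{\rm eff}(v)\ge Q_{\rm eff}(0)\,e^{-\gamma v}$.
No way of moving the charges can make the discharge faster. The function $w$ decreases with $r$, since
it vanishes at infinity and $L_{-\gamma}w=0$ excludes a positive maximum. If we set $q(1)=1$, then
$w\to1$ for $m\to0$, because the regular solution of eq.~(\ref{mode}) tends to a constant. By dominated
convergence a thin shell then has $Q_{\rm st}\to Q(1-1/R)$, the factor that appears in
eq.~(\ref{E-static}).

For $m=1$ we have $w\propto\delta(r-1)$, and the law becomes local. The effective charge is
$u-\partial_ru$ on the horizon, and $Q_{\rm st}$ is the total charge outside it. This case can be
checked directly by putting $r=1$ in eq.~(\ref{eq-v}).

For any $m$, $|Q_{\rm eff}|$ is bounded by a constant times the supremum over $r\ge1$ of $u$ and its
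first $\lfloor2\gamma\rfloor+1$ radial derivatives. So if $Q_{\rm eff}\ne0$ at the end of the capture,
this norm of the field cannot decay faster than $e^{-\gamma v}$. This is a precise form of an assertion
made in ref.~\cite{mg}.

\section{Conclusion \label{s-concl}}

The discharge of a BH depends on the photon mass at every value of that mass. The effective charge
relaxes at the rate $\gamma$ of eq.~(\ref{main}), and the field of a moving shell lags behind its
static value by the time (\ref{tau}). For light photons both times are close to $1/(m^2r_g)$. A
captured charge then survives longer and longer as $m\to0$, as one expects from Maxwell theory.

Numerically, $mr_g\approx1.5\cdot10^{-8}\,(m/10^{-18}\,{\rm eV})(M/M_\odot)$ for a BH of mass $M$. At
the bound $m=10^{-18}$~eV~\cite{pdg}, a solar-mass BH discharges in about $10^3$ years. For
$m\lesssim3\cdot10^{-22}$~eV this would take longer than the age of the universe. The delay has to be
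included in estimates of the cosmological electric asymmetry generated by BHs~\cite{dp}. At the same
bound, BHs heavier than about $7\cdot10^7M_\odot$ have $mr_g>1$. For them the small-mass formula
overestimates the rate, and eq.~(\ref{main}) should be used.

The rate $\gamma$ does not describe the neutral remainder $u_\perp$. This part contains the quasibound
states and the oscillating tail~\cite{kzm,rd}, and it can outlive the discharge mode. We have also not
found the constant $C$ in closed form. Rotation of the BH and back-reaction on the metric are beyond
the scope of this paper.

\end{document}
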